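\documentclass{ws-mpla}

\begin{document}

\markboth{}{Collective lepton number with adulterated Dirac neutrinos}

\catchline{}{}{}{}{}

\title{Collective lepton number and a natural Higgs mass with adulterated Dirac neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In Matute's model of adulterated Dirac neutrinos, three right-handed neutrinos decouple through the seesaw mechanism while three others pair with the active ones. Keeping these pairs degenerate was found to require a threshold of $10^{12}$ GeV, and therefore new physics to stabilize the Higgs mass. We show that neither is needed. We first prove that, for three generations with distinct nonzero Dirac masses, the degeneracy survives arbitrary flavor-blind renormalization if and only if the mass terms conserve a lepton number with generation-dependent signs. The equivalence fails for four generations. This symmetry makes the Dirac matrix of the seesaw singular, but it has a collective version, with one lepton number for each generation, which does not. The pairs then split at third order in the Majorana masses and through charged lepton loops, by amounts that we obtain in closed form. With the same fields and the same MeV scale of Dirac masses, a threshold of $5\times10^{7}$ GeV meets the present limits on the splittings for a normal hierarchy, and the correction to the Higgs mass parameter falls from $10^{6}$ GeV to about 80 GeV. We also find the exact minimum of this correction for given Dirac masses and a given size of the seesaw term. The model is within a factor $\sqrt2$ of it.
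\end{abstract}

\ccode{PACS Nos.: 14.60.St, 14.60.Pq, 11.30.Fs, 11.30.Hv}

\section{Introduction}
\label{introduction}

Oscillation experiments show that neutrinos have mass, but they leave open whether these particles are of Dirac or Majorana type. Both options arise when right-handed (RH) singlets are added to the Standard Model (SM). Large singlet masses give light Majorana neutrinos through the seesaw mechanism.\cite{Minkowski} Very small ones give pseudo-Dirac neutrinos, that is, almost degenerate pairs made of a left-handed (LH) neutrino and its RH partner.\cite{Wolf,Petcov,Koba}

Matute combined the two regimes by introducing two RH neutrinos per generation.\cite{M1,M2} The ordinary one has a Dirac mass $M_D$ comparable to a charged lepton mass and a large Majorana mass $M_R$. The extra one stays light and forms an ``adulterated'' Dirac neutrino with the LH state. Its small couplings are attributed, in the sense of 't~Hooft,\cite{tHooft} to presymmetry, an exchange symmetry of auxiliary bare lepton and quark states.

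The seesaw, however, leaves behind a Majorana mass $M_D^2/M_R$ which splits the light pair. Solar data were taken to limit this mass to $10^{-9}$ eV, so that $M_D=1$ MeV demands $M_R\geq10^{12}$ GeV. Such a threshold destabilizes the Higgs mass,\cite{Vissani,Clarke} and Ref.~\refcite{M2} concluded that supersymmetry or other new physics must be added. A later revision of the model keeps the high-scale seesaw.\cite{M3} One could instead impose ordinary lepton number, as in the Dirac seesaw,\cite{RW} but then three heavy singlets allow only a matrix $M_D$ of rank one, and a nonsingular $M_D$ needs six.

Earlier work suggests another way out. De Gouv\^ea, Huang and Jenkins, who obtained the solar limit for Majorana masses with entries of similar size, noted that only the diagonal entries split the pairs at leading order.\cite{dGHJ} Anamiati, Fonseca and Hirsch stressed that splittings and nonstandard mixing angles are independent parameters.\cite{AFH} To exploit these facts one must know when small splittings are stable under quantum corrections. Joshipura and Rindani answered this question for one degenerate pair among three active neutrinos with a real mass matrix.\cite{JR} Allahverdi, Dutta and Mohapatra considered a model with a symmetry in the neutrino mass basis and estimated the splitting induced by the $\tau$ lepton.\cite{ADM} For the related problem of keeping neutrinos massless, stability is known to be equivalent to lepton number conservation.\cite{KS,MPW} We know of no corresponding classification for three active--sterile pairs.

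Our purpose is to give this classification, for arbitrary complex Majorana masses, and to use it to solve the Higgs mass problem of the adulterated model without adding any field. The solution employs two existing ideas. One is a degenerate triplet of heavy neutrinos whose rotations contain a lepton number, used by Pilaftsis and Underwood for resonant leptogenesis.\cite{PU} The other is collective symmetry breaking, familiar from little Higgs models.\cite{ACG} The new step is to attach each generation to a different rotation axis. The seesaw term then has full rank and unsuppressed size, and yet it does not split the light pairs at first order. All the symmetries involved act on the physical fields.

In Sec.~\ref{masses} we collect the needed facts on the effective masses and their running. In Sec.~\ref{stable} we compute the splittings and prove the classification. The collective symmetry is introduced in Sec.~\ref{collective}. Its consequences and the lower bound on the Higgs mass correction are derived in Sec.~\ref{pheno}. We conclude in Sec.~\ref{conclusions}.

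\section{Light Neutrino Masses below the Seesaw Threshold}
\label{masses}

We use LH Weyl spinors throughout: $\nu$ for the active neutrinos, $N$ for the conjugates of the ordinary RH neutrinos, and $s$ for the conjugates of the extra ones. Each has three components. Our mass matrices are thus the complex conjugates of those of Ref.~\refcite{M2}, and
\begin{equation}
-{\cal L}_\nu=\nu^TM_DN+\nu^TM'_Ds+s^TM'N+\frac12N^TM_RN+\frac12s^TM'_Rs+h.c.
\end{equation}
When $M_R$ is nonsingular and much larger than the other masses, the elimination of $N$ leaves the blocks
\begin{eqnarray}
\begin{array}{c}
M_{LL}=-M_DM_R^{-1}M_D^T,\qquad M'_{LR}=M'_D-M_DM_R^{-1}M^{\prime T},\\[6pt]
M'_{RR}=M'_R-M'M_R^{-1}M^{\prime T}.
\end{array}
\label{blocks}
\end{eqnarray}
Separate unitary rotations of $\nu$ and $s$ diagonalize $M'_{LR}$. In the resulting \emph{Dirac basis} we write the light mass matrix as
\begin{equation}
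{\cal M}=\left(\begin{array}{cc}A&m\\ m&B^*\end{array}\right),
\qquad m={\rm diag}(m_1,m_2,m_3),
\label{light}
\end{equation}
with $A$ and $B$ complex and symmetric. The flavor fields are $\nu_\alpha=\sum_iU_{\alpha i}\nu_i$, where $\alpha=e,\mu,\tau$. We assume that the $m_i$ are positive and distinct, and we set $\Delta_{ij}=m_i^2-m_j^2$.

The six light masses are the singular values of ${\cal M}$. We say that ${\cal M}$ has a \emph{Dirac spectrum} when they form three exactly degenerate pairs. The mass difference within the $i$th pair is denoted by $\delta m_i$, and the difference of squared masses by $\delta m_i^2\simeq2m_i\,\delta m_i$.

The three blocks are renormalized differently below the threshold.\cite{IN} In the flavor basis, at fixed $v=174$ GeV and with the tiny couplings $M'_{LR}/v$ neglected in loops, $M'_{RR}$ is constant. The one-loop equations for the other two blocks are\cite{ADKLR,LRS}
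\begin{eqnarray}
16\pi^2\frac{dM_{LL}}{d\ln Q}&=&(2T+4\lambda-3g^2)M_{LL}
-\frac32\left(Y_\ell^2M_{LL}+M_{LL}Y_\ell^2\right),\nonumber\\
16\pi^2\frac{dM'_{LR}}{d\ln Q}&=&\Big(T-\frac94g^2-\frac34g^{\prime2}\Big)M'_{LR}
-\frac32Y_\ell^2M'_{LR}.
\end{eqnarray}
Here $Y_\ell={\rm diag}(y_e,y_\mu,y_\tau)$, $T\simeq3y_t^2$, and $\lambda$ multiplies $(H^\dagger H)^2$ in the potential. Integration from the threshold $M$ to the weak scale $Q_0$ gives
\begin{equation}
M_{LL}\to a\,KM_{LL}K,\qquad M'_{LR}\to b\,KM'_{LR},\qquad M'_{RR}\to M'_{RR},
\label{run}
\end{equation}
where $a$ and $b$ are positive numbers and
\begin{equation}
K={\rm diag}(e^{\eta_\alpha}),\qquad
\eta_\alpha=\frac{3}{32\pi^2}\int_{Q_0}^{M}y_\alpha^2\,\frac{dQ}{Q},\qquad
\eta_\tau\simeq10^{-6}\ln\frac{M}{Q_0}.
\label{eta}
\end{equation}

The flavor-blind factors $a$ and $b$ differ appreciably from one. They also vary independently with the SM couplings, since $\lambda$ enters only $a$ at this order. A degeneracy that holds only for special values of $a$ and $b$ is a tuning of neutrino parameters against those couplings. We therefore call a Dirac spectrum \emph{stable} if, for $K=I$, it holds on a nonempty open set of values of $(a,b)$.

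The heavy neutrinos also correct the mass parameter $\mu^2$ of the Higgs potential. We use the standard measure of this finite correction, in which the logarithm is set equal to one:\cite{Vissani,Clarke}
\begin{equation}
\delta\mu^2=\frac{1}{4\pi^2v^2}\,
{\rm tr}\big(M_DM_R^\dagger M_RM_D^\dagger\big).
\label{higgs}
\end{equation}
The usual naturalness requirement is $\delta\mu\equiv(\delta\mu^2)^{1/2}\leq1$ TeV. For one generation with $B=0$ one has $\delta m=M_D^2/M_R$, and so $\delta\mu=M_D^3/(2\pi v\,\delta m)$. The values $M_D=1$ MeV and $\delta m\leq10^{-9}$ eV of Ref.~\refcite{M2} give $\delta\mu\geq9\times10^5$ GeV. This is the difficulty to be removed.

\section{The Standard Model with a Stable Dirac Spectrum}
\label{stable}

The results of this section concern the matrix (\ref{light}) and do not depend on the origin of its blocks. We begin with the splittings for small $A$ and $B$, of common order $t$.

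By the Takagi factorization, the real-linear map $z\mapsto{\cal M}z^*$ has as eigenvalues the six masses and their negatives. Writing $z=(x,y^*)$ and $\psi=(x,y)$, its eigenvalue equation becomes
\begin{equation}
H_0\psi+E\psi^*=\sigma\psi,\qquad
H_0=\left(\begin{array}{cc}0&m\\ m&0\end{array}\right),\qquad
E=\left(\begin{array}{cc}A&0\\ 0&B\end{array}\right).
\end{equation}
Both $H_0$ and the perturbation $V\psi=E\psi^*$ are symmetric for the real scalar product ${\rm Re}(\psi^\dagger\psi')$. The eigenspace of $H_0$ with eigenvalue $m_i$ consists of the complex multiples $\zeta e_i$ of the vector whose only nonzero entries are $x_i=y_i=1/\sqrt2$. Let $\Pi$ project on it, and put $G=(\sigma-H_0)^{-1}(1-\Pi)$. This real matrix does not mix generations, and on a generation $j\neq i$ it is
\begin{equation}
G_j=\frac{1}{\sigma^2-m_j^2}
\left(\begin{array}{cc}\sigma&m_j\\ m_j&\sigma\end{array}\right).
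\label{Gj}
\end{equation}

For $\sigma$ near $m_i$ and small $t$, the component $(1-\Pi)\psi$ can be eliminated. What remains is the eigenvalue equation for the convergent series $m_i+\sum_{n\geq0}\Pi V(GV)^n\Pi$. This is a symmetric real-linear map of $\zeta$, so it has the form $\zeta\mapsto f\zeta+h\zeta^*$ with $f$ real, and its eigenvalues are $f\pm|h|$. Since $V$ is antilinear, even orders contribute only to $f$ and odd orders only to $h$:
\begin{equation}
f(\sigma)=m_i+{\cal O}(t^2),\qquad
h(\sigma)=e_i^TEe_i+e_i^TEGE^*GEe_i+{\cal O}(t^5).
\label{fh}
\end{equation}
The two masses near $m_i$ solve $\sigma_\pm=f(\sigma_\pm)\pm|h(\sigma_\pm)|$. As $df/d\sigma={\cal O}(t^2)$, their difference is $(|h(\sigma_+)|+|h(\sigma_-)|)(1+{\cal O}(t^2))$. At lowest order we recover the known result\cite{Koba,dGHJ}
\begin{equation}
\delta m_i=|A_{ii}+B_{ii}|+{\cal O}(t^3).
\label{first}
\end{equation}

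Suppose now that $A$ and $B$ have zero diagonals. Then $\sigma_\pm=m_i+{\cal O}(t^2)$, and every factor of $E$ changes the generation. The cubic term in Eq.~(\ref{fh}) comes from the path $i\to j\to k\to i$ and its reverse, where $j$ and $k$ are the other two generations. The two paths contribute equally, and Eq.~(\ref{Gj}) gives
\begin{equation}
\delta m_i=\frac{2|C_i|}{|\Delta_{ij}\Delta_{ik}|}+{\cal O}(t^5),
\label{third}
\end{equation}
with
\begin{eqnarray}
C_i&=&A_{jk}^*\,(m_iA_{ij}+m_jB_{ij})(m_iA_{ik}+m_kB_{ik})\nonumber\\
&&+\;B_{jk}^*\,(m_jA_{ij}+m_iB_{ij})(m_kA_{ik}+m_iB_{ik}).
\label{Ci}
\end{eqnarray}

These expansions lead to an exact statement. \emph{For three generations with distinct positive $m_i$, and for $A$ and $B$ of any size, the following conditions are equivalent:}
\begin{itemize}
\item[(i)] \emph{${\cal M}$ has a stable Dirac spectrum.}
\item[(ii)] \emph{$A$ and $B$ have zero diagonals, and $A_{jk}=B_{jk}=0$ for at least one pair $j\neq k$.}
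\item[(iii)] \emph{There are signs $q_i=\pm1$ such that the mass terms are invariant under}
\end{itemize}
\begin{equation}
\nu_i\to e^{iq_i\varphi}\nu_i,\qquad s_i\to e^{-iq_i\varphi}s_i .
\label{sym}
\end{equation}

If (ii) holds, the choice $q_j=q_k=-q_i$ gives (iii). If (iii) holds, three fields have charge $+1$ and three have charge $-1$, and the mass terms connect only opposite charges. The mass matrix then consists of an off-diagonal $3\times3$ block and its transpose, so each singular value occurs twice. The factors $a$ and $b$ preserve this form, which proves (i).

It remains to derive (ii) from (i). After division by $b$, the renormalized matrix is that of Eq.~(\ref{light}) with $A\to uA$ and $B\to wB$, where $(u,w)=(a/b,1/b)$ ranges over an open set. It has a Dirac spectrum exactly when
\begin{equation}
\det(\xi-{\cal M}{\cal M}^\dagger)=\xi^6+c_1\xi^5+\cdots+c_6
\end{equation}
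is the square of a monic cubic. The coefficients of that cubic are fixed polynomials in $c_1,c_2,c_3$, so the condition amounts to three polynomial equations for $c_4,c_5,c_6$. The $c_n$ are themselves polynomials in $u$ and $w$. Since the equations hold on an open set, they hold for all real $u$ and $w$, including the small values to which our expansions apply.

Equation (\ref{first}) now gives $uA_{ii}+wB_{ii}=0$ for all $u$ and $w$, so both diagonals vanish. Equation (\ref{third}) then requires the identity
\begin{eqnarray}
&&uA_{23}^*\,(um_1A_{12}+wm_2B_{12})(um_1A_{13}+wm_3B_{13})\nonumber\\
&&+\;wB_{23}^*\,(um_2A_{12}+wm_1B_{12})(um_3A_{13}+wm_1B_{13})=0.
\label{identity}
\end{eqnarray}
Assume that $(A_{jk},B_{jk})\neq(0,0)$ for all three pairs. The four brackets are then nonzero polynomials, and each bracket in the first line has the same degree in $u$ as the one below it. If $A_{23}\neq0$, the first line has a higher degree in $u$ than the second and cannot be canceled. If $A_{23}=0$, the second line stands alone and is nonzero. Either case contradicts Eq.~(\ref{identity}), and the proof is complete.

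The charge in Eq.~(\ref{sym}) is a lepton number of the Konopinski--Mahmoud type,\cite{KM} defined here in the Dirac basis. Acting on the whole lepton doublets, it is conserved by the gauge, Higgs and quark interactions. Thus stability under the one-loop running already implies degeneracy to all orders in those interactions.

The restriction to three generations is essential. Take four, with $m_i^2=i\,m_0^2$ for $i=1,\ldots,4$ and $B=0$. Let $A$ have zero diagonal and all other entries equal to a real $\epsilon\neq0$, except for $A_{14}=A_{41}=-\epsilon$. The matrix ${\cal M}$ is real, and its characteristic polynomial is $\det(\xi^2-u\xi A-m^2)$. Terms odd in $\xi$ arise only from the three-cycles in this determinant. They add up to
\begin{equation}
-2(u\epsilon\xi)^3\left[(\xi^2-m_1^2)-(\xi^2-m_2^2)-(\xi^2-m_3^2)+(\xi^2-m_4^2)\right]=0 .
\end{equation}
The eigenvalues therefore come in opposite pairs for every $u$, and the Dirac spectrum is stable. However, the conditions $q_i+q_j=0$ for all $i\neq j$ have no nonzero solution. Adding decoupled Dirac pairs gives counterexamples for any larger number of generations.

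We return to three generations and include the charged leptons. For a Dirac spectrum with distinct positive masses $\sigma_i$, the mass terms and the flavor fields can be written as
\begin{equation}
-{\cal L}_\nu=\sum_i\sigma_i\chi_i\chi'_i+h.c.,\qquad
\nu_\alpha=\sum_i\left(W_{\alpha i}\chi_i+W'_{\alpha i}\chi'_i\right).
\label{pairs}
\end{equation}
The factor $K$ replaces $\nu_\alpha$ by $(1+\eta_\alpha)\nu_\alpha$ in the mass terms, to first order. Within the $i$th pair, the part of this replacement that mixes $\chi_i$ and $\chi'_i$ is $\chi_i\to\chi_i+z_i^*\chi'_i$ and $\chi'_i\to\chi'_i+z_i\chi_i$, where $z_i=\sum_\alpha\eta_\alpha W_{\alpha i}W^{\prime*}_{\alpha i}$. In the basis $(\chi,\chi')$ it generates diagonal entries $A_{ii}=B_{ii}=2\sigma_iz_i$. Equation (\ref{first}) gives
\begin{equation}
\delta m_i=4\sigma_i\Big|\sum_\alpha\eta_\alpha W_{\alpha i}W^{\prime*}_{\alpha i}\Big|+{\cal O}(\eta^2),
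\label{radexact}
\end{equation}
with no expansion in the original Majorana masses.

When the original $A$ and $B$ are small and have zero diagonals, they are removed to first order by the rotation
\begin{equation}
\nu_j=\chi_j+\sum_{i\neq j}\theta_{ij}^*\chi'_i,\quad
s_i=\chi'_i-\sum_{j\neq i}\theta_{ij}\chi_j,\quad
\theta_{ij}=\frac{m_iA_{ij}+m_jB_{ij}}{\Delta_{ij}} .
\label{theta}
\end{equation}
Indeed, $m_i\theta_{ij}+m_j\theta_{ji}=A_{ij}$ and $m_j\theta_{ij}+m_i\theta_{ji}=-B_{ij}$. Hence $W=U$ and $W'_{\alpha i}=\sum_jU_{\alpha j}\theta^*_{ij}$ at this order. Keeping only the dominant $\tau$ term, we obtain
\begin{equation}
\delta m_i^{(\tau)}=4\eta_\tau m_i\,|U_{\tau i}|\,
\Big|\sum_{j\neq i}U_{\tau j}^*\theta_{ij}\Big| .
\label{tau}
\end{equation}
If all three pairs of generations are connected, the cubic term of $h$ is present as well. The splitting is then at most the sum of Eqs.~(\ref{third}) and (\ref{tau}), up to terms of order $\eta^2t$, $\eta t^3$ and $t^5$.

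This also settles when the degeneracy is stable against all the SM couplings. Suppose that it holds on an open set of $(a,b,\eta_e,\eta_\mu,\eta_\tau)$ and that no $U_{\tau i}$ vanishes, as the data indicate. The polynomial argument, now including the variables $e^{\eta_\alpha}$, extends it to all their values. At $K=I$ we obtain (ii), say with $A_{jk}=B_{jk}=0$. For the pairs $j$ and $k$ the sum in Eq.~(\ref{tau}) has a single term, which must vanish for all $u$ and $w$. Therefore $A=B=0$. \emph{Only ordinary lepton number keeps the pairs exactly degenerate against the charged lepton couplings too.} The other symmetries in Eq.~(\ref{sym}) leave splittings suppressed by $\eta_\tau\sim10^{-5}$.

\section{Collective Lepton Number in the Extended Seesaw}
\label{collective}

We now ask how the extended seesaw can profit from this suppression. Condition (ii) implies $\det A=2A_{12}A_{23}A_{13}=0$, whereas Eq.~(\ref{blocks}) gives $\det A=-(\det M_D)^2/\det M_R$. A stable Dirac spectrum thus requires a singular $M_D$. Ordinary lepton number is more restrictive still. If $A=0$, the rows of $M_D$ span a subspace on which the nondegenerate form $M_R^{-1}$ vanishes. Its dimension is at most half the number of heavy singlets, which gives the ranks quoted in Sec.~\ref{introduction}.

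The analogy with the charged fermions, on the other hand, calls for a nonsingular $M_D$. The most that can then be achieved independently of $a$ and $b$ is the absence of the first-order term (\ref{first}), which means $A_{ii}=B_{ii}=0$.

This requirement nearly fixes the heavy sector. Heavy neutrinos of different masses contribute to $A$ with different renormalization factors.\cite{AKLR} If we exclude cancellations between different thresholds, each degenerate multiplet must give a zero diagonal by itself. A nondegenerate state $N_k$ contributes $-(M_D)_{ik}^2/M_k$, so its column of $M_D$ would have to vanish. With three heavy states and a nonsingular $M_D$, all three must therefore be degenerate. We can take $M_R=MI$, and the rows $r_i$ of $M_D$ in the Dirac basis must obey
\begin{equation}
r_i\cdot r_i=0\qquad(i=1,2,3),
\label{null}
\end{equation}
where the product involves no complex conjugation. We are led to
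\begin{equation}
-{\cal L}_\nu=\sum_i\nu_i\left(m_is_i+r_i\cdot N\right)+\frac12M\,N\cdot N+h.c.,
\label{model}
\end{equation}
in which the terms containing $\nu_i$ come from Yukawa couplings to the SM Higgs doublet. At low energies $A_{ij}=-r_i\cdot r_j/M$ and $B=0$. Lepton mixing originates in the charged lepton Yukawa matrix, which is arbitrary in this basis.

Each of the conditions (\ref{null}) expresses a symmetry. A nonzero solution has the form $r_i=|r_i|(p_i+ip'_i)/\sqrt2$, with $p_i$ and $p'_i$ real and orthonormal. A rotation of $N$ about the axis $n_i=p_i\times p'_i$ preserves $N\cdot N$ and multiplies $r_i\cdot N$ by a phase. Opposite phase rotations of $\nu_i$ and $s_i$ compensate for it. The heavy mass term and the couplings of the $i$th generation therefore conserve a lepton number $L_i$, which forbids $A_{ii}$ and $B_{ii}$. When the axes differ, $L_i$ is broken by the couplings of the other generations. Those couplings must then take part in any process that splits the $i$th pair, as long as the charged lepton couplings are ignored. This is the sense in which the symmetry is collective.

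The protection holds to all orders. For $r_i=0$ and $Y_\ell=0$, the Lagrangian is invariant under ${\rm O}(3)\times{\rm U}(1)^3$. The first factor rotates $N$, and the $i$th ${\rm U}(1)$ gives charge $+1$ to the $i$th doublet and $-1$ to $s_i$. Regard $r_i$ as a spurion which is an ${\rm O}(3)$ vector of charge $-1$ under that ${\rm U}(1)$. At each order of perturbation theory the light mass terms are ${\rm O}(3)$-invariant polynomials in the spurions, and hence polynomials in their scalar products. The entries $A_{ii}$ and $B_{ii}$ carry the charge of $r_i^2$. The only quadratic invariant with this charge is $r_i\cdot r_i$, which vanishes. Thus \emph{for $Y_\ell=0$ no diagonal Majorana mass arises at second order in $M_D$, to any order in the gauge, Higgs and quark couplings.}

The first allowed invariants are quartic, such as $(r_i\cdot r_j)(r_i\cdot r_j^*)$. For $|r_i|\sim1$ MeV their effect relative to $A_{ij}$ is $|r_i|^2/(16\pi^2v^2)\sim10^{-13}$, apart from logarithms. The same factor governs the radiative splitting of the heavy triplet and the off-diagonal Dirac masses induced by the $r_i$. All these effects are negligible beside $\eta_\tau$.

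The remaining small parameters are also technically natural. The masses $m_i$ are protected by a phase rotation of the fields $s$ alone. The omitted terms $M'$ and $M'_R$ break this rotation. They also break the lepton number under which $N$ is neutral, which is restored for $r_i=0$. A radiative mass $M'_{RR}$ therefore needs two powers of each kind of Yukawa coupling, and its scale is $(m_3|r_i|/v^2)^2M$. For the values used below this is about $10^{-19}$ eV, even before loop factors are included. Equations (\ref{third}) and (\ref{tau}) consequently give the leading splittings.

A simple realization takes three orthogonal axes and a common strength $d$:
\begin{equation}
M_D=\frac{d}{\sqrt2}\left(\begin{array}{ccc}0&1&i\\ i&0&1\\ 1&i&0\end{array}\right),\qquad
A=-i\epsilon\left(\begin{array}{ccc}0&1&1\\ 1&0&1\\ 1&1&0\end{array}\right),\qquad
\epsilon=\frac{d^2}{2M}.
\label{example}
\end{equation}
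The matrix $M_D$ is circulant, with singular values $d|1+i\omega|/\sqrt2$ for $\omega^3=1$. These are $d$ and $d(\sqrt3\pm1)/2$, so all three are of the same order. The singular values of $A$ are $\epsilon$, $\epsilon$ and $2\epsilon$, as large as in a generic seesaw at the scale $M$.

\section{Phenomenological Consequences of the Model}
\label{pheno}

For the matrices (\ref{example}), Eq.~(\ref{Ci}) gives $|C_i|=m_i^2\epsilon^3$. In Eq.~(\ref{tau}) we use the Cauchy--Schwarz inequality and $|U_{\tau i}|(1-|U_{\tau i}|^2)^{1/2}\leq1/2$. To the order considered, and for any mixing angles and phases, we find
\begin{equation}
\delta m_i^2\leq4m_i^3\left[\eta_\tau\epsilon
\left(\frac1{\Delta_{ij}^2}+\frac1{\Delta_{ik}^2}\right)^{1/2}
+\frac{\epsilon^3}{|\Delta_{ij}\Delta_{ik}|}\right],\qquad
\delta\mu=\frac{\sqrt3\,dM}{2\pi v}.
\label{predict}
\end{equation}
Here the $m_i$ are the low-energy masses. The running replaces $\epsilon$ by $a\epsilon$ with $a<1$, so it is conservative to use its value at the threshold.

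We keep the Dirac scale of Ref.~\refcite{M2} and choose
\begin{equation}
d=1\ \mbox{MeV},\qquad M=5\times10^7\ \mbox{GeV}.
\end{equation}
Then $\epsilon=10^{-5}$ eV, $\eta_\tau\simeq1.3\times10^{-5}$, and
\begin{equation}
\delta\mu\simeq79\ \mbox{GeV},
\end{equation}
which is less than the Higgs mass itself. For a normal hierarchy with $m_1=10^{-3}$ eV, $\Delta_{21}=7.5\times10^{-5}$ eV$^2$ and $\Delta_{31}=2.5\times10^{-3}$ eV$^2$, the splittings compare with the present limits as follows:
\begin{equation}
\begin{array}{c|c|c}
&\ \mbox{upper bound in the model (eV}^2)\ &\ \mbox{present limit (eV}^2)\\ \hline
\delta m_1^2\ &7\times10^{-15}&6\times10^{-13}\\
\delta m_2^2\ &5\times10^{-12}&2\times10^{-11}\\
\delta m_3^2\ &4\times10^{-11}&10^{-8}
\end{array}
\label{table}
\end{equation}
The first two limits come from solar neutrinos,\cite{AF,Leone} and the third from primordial helium.\cite{Fong} A generic texture with the same $\epsilon$ would give $\delta m_2^2\sim2m_2\epsilon\simeq2\times10^{-7}$ eV$^2$, four orders of magnitude above the limit.

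These numbers have leading-logarithm accuracy and assume that Eq.~(\ref{model}) holds at the scale $M$. Imposing it at the Planck scale would roughly triple $\eta_\tau$. The quoted limits assume standard mixing and one splitting at a time, and we have not refitted the data. The additional angles in Eq.~(\ref{theta}) are at most $1.2\times10^{-3}$. The choice of hierarchy matters, because of the factor $m_i^3/\Delta_{21}$. An inverted one would require $A_{12}$ to be about $10^3$ times smaller.

The threshold can be lowered further if a singular $M_D$ is accepted. Take $r_1=r_3^*=d(1,i,0)/\sqrt2$ and $r_2=0$, so that the coupled heavy states form a single Dirac pair, as in minimal flavor seesaw models.\cite{GHHH} The symmetry (\ref{sym}) is now present, and the only Majorana entry is $|A_{13}|=d^2/M$. For $d=1$ MeV and $M=10^7$ GeV one finds $\delta\mu\simeq13$ GeV, $\delta m_1^2\leq2\times10^{-15}$ eV$^2$ and $\delta m_3^2\leq3\times10^{-10}$ eV$^2$. The second pair does not split at first order in $\eta_\tau$.

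The mechanism has a signature that is independent of $M$ and of the axes. For $B=0$, Eq.~(\ref{tau}) reads
\begin{equation}
\frac{\delta m_i^2}{m_i^3}=8\eta_\tau|\rho_i|,\qquad
\rho_i=\sum_{j\neq i}\frac{U_{\tau i}^*U_{\tau j}^*A_{ij}}{\Delta_{ij}} .
\end{equation}
The summand is antisymmetric in $i$ and $j$, so $\rho_1+\rho_2+\rho_3=0$. Whenever the $\tau$ term dominates, the splittings therefore obey the three triangle inequalities
\begin{equation}
\frac{\delta m_i^2}{m_i^3}\leq\frac{\delta m_j^2}{m_j^3}+\frac{\delta m_k^2}{m_k^3}.
\label{triangle}
\end{equation}
The bound on $\delta m_2^2$ in Eq.~(\ref{table}) is only a few times below the solar limit, so better solar data can test the example. Neutrinoless double-beta decay remains unobservable in it, since the effective mass is $|(M_{LL})_{ee}|\leq2\epsilon$.

Finally, we determine how small $\delta\mu$ can be for any texture with three heavy singlets. Let $0<d_1\leq d_2\leq d_3$ be the singular values of $M_D$, and let $\|A\|$ be the largest singular value of $A$. Equation (\ref{higgs}) is basis independent, so we may take $M_D=D={\rm diag}(d_1,d_2,d_3)$. With $S=(M_{LL}^{-1})^\dagger$ we have $M_R^\dagger=-DSD$, and therefore
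\begin{equation}
4\pi^2v^2\,\delta\mu^2={\rm tr}\big(D^4\,SD^2S^\dagger\big).
\end{equation}
The matrix $SD^2S^\dagger$ has the same eigenvalues as $DS^\dagger SD$, and $DS^\dagger SD\geq D^2/\|A\|^2$. Its $k$th smallest eigenvalue is thus at least $d_k^2/\|A\|^2$. The trace of a product of two Hermitian matrices is at least the sum of the products of their eigenvalues taken in opposite order.\cite{MOA} It follows that
\begin{equation}
\delta\mu\geq\frac{\left[d_2^6+d_1^2d_3^2(d_1^2+d_3^2)\right]^{1/2}}{2\pi v\,\|A\|}.
\label{bound}
\end{equation}
Equality holds when $M_{LL}$ is antidiagonal in this basis with entries of equal modulus, so the bound cannot be improved.

For the Dirac masses of Eq.~(\ref{example}) the numerator is $\sqrt{3/2}\,d^3$. Under the condition $\|A\|\leq10^{-9}$ eV used in Ref.~\refcite{M2}, no choice of $M_R$ could bring $\delta\mu$ below $1.1\times10^6$ GeV. The collective symmetry allows $\|A\|=2\times10^{-5}$ eV, for which the minimum is 56 GeV. Our model exceeds this minimum by exactly $\sqrt2$.

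The bound also marks the limit of the approach. Since $A$ is a block of ${\cal M}$, its norm cannot exceed the largest light mass. If $(d_1,d_2,d_3)=(m_e,m_\mu,m_\tau)$ and $\|A\|\leq0.1$ eV, Eq.~(\ref{bound}) gives $\delta\mu\geq18$ TeV. No texture makes that spectrum natural. Dirac masses near the MeV scale are thus a real assumption of our solution.

\section{Conclusions}
\label{conclusions}

We have determined when light neutrinos can retain a Dirac spectrum in the presence of Majorana masses. For three generations with distinct nonzero Dirac masses, stability under flavor-blind renormalization is equivalent to the conservation of a lepton number with generation-dependent signs. Three is the largest number of generations for which this is true. The charged lepton couplings break every such symmetry except ordinary lepton number, but their effect on the splittings carries a factor $\eta_\tau\sim10^{-5}$.

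With two RH neutrinos per generation, these symmetries are incompatible with a nonsingular $M_D$. Their collective version is compatible with it. It removes the first-order splitting to all orders in the gauge, Higgs and quark couplings, and it leaves the calculable terms (\ref{third}) and (\ref{tau}). For MeV Dirac masses and a normal hierarchy, the seesaw threshold drops from $10^{12}$ GeV to $5\times10^7$ GeV, and $\delta\mu^2$ drops by eight orders of magnitude. The adulterated Dirac model then needs no supersymmetry or other new physics to protect the Higgs mass from its own heavy neutrinos.

The construction does not predict the light masses or mixing angles. It neither uses nor tests the proposals of presymmetry concerning fractional charges and the number of colors, and by Eq.~(\ref{bound}) it cannot extend to Dirac masses equal to those of the three charged leptons. It can be tested through the pair splittings, which satisfy Eq.~(\ref{triangle}) when the $\tau$ contribution dominates and may lie close to the present solar sensitivity.

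\end{document}
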